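\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GammaL}{\operatorname{\Gamma L}}
\newcommand{\AGammaL}{\operatorname{A\Gamma L}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\orb}{\operatorname{orb}}

\title{Gaps below Brauer's $k(B)$-bound for $3$-blocks}
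\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $B$ be a $3$-block with abelian defect group $D$ of arbitrary rank. We prove that if $k(B)>|D|/2$, then $2k(B)-|D|$ is a power of $3$. In particular, $k(B)=|D|$ or $k(B)\le\frac23|D|$. For non-abelian defect groups of order at most $3^4$, the only values of $k(B)/|D|$ above $\frac12$ are $\frac{14}{27}$ and $\frac{16}{27}$. The main step is a sharpening of the $k(GV)$-Theorem in characteristic $3$. It is transferred to blocks by the recent proof of Alperin's Weight Conjecture.
\end{abstract}

\section{Introduction}

The starting point of this work is a paper by Ardito and Sambale~\cite{AS}. They proved Brauer's $k(B)$-Conjecture for the $3$-blocks with abelian defect groups of rank at most $5$ and for the $3$-blocks of defect at most $4$. We strengthen both theorems, and we begin by explaining in which way.

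Let $B$ be a $p$-block of a finite group with defect group $D$ and inertial quotient $I(B)$. Let $k(B)$ and $l(B)$ be the numbers of irreducible ordinary and Brauer characters of $B$. Brauer's Conjecture asserts that $k(B)\le|D|$. For abelian $D$ this is a well-known consequence of Alperin's Weight Conjecture and the $k(GV)$-Theorem~\cite{GMRS}, and a proof of Alperin's Conjecture has now appeared in the preprint~\cite{OpenAI}. So we turn to the finer question of which numbers below $|D|$ are values of $k(B)$. For $p=3$ and abelian $D$ we show that
\[k(B)>\frac{|D|}{2}\quad\Longrightarrow\quad\frac{k(B)}{|D|}\in\Sigma:=\Bigl\{\frac{1+3^{-m}}{2}:m\ge0\Bigr\}=\Bigl\{1,\frac23,\frac59,\frac{14}{27},\ldots\Bigr\}.\]
All these ratios occur. For instance, if $|D|=3^5$, then the bound $k(B)\le243$ from \cite{AS} becomes: $k(B)\le 121$ or $k(B)\in\{123,126,135,162,243\}$.

By Alperin's Conjecture and a theorem of K\"ulshammer~\cite{Kuelshammer}, $k(B)$ counts certain projective characters of $D\rtimes I(B)$. If $D$ decomposes under $I(B)$, we apply the $k(GV)$-Theorem to several groups acting on the same summand. This shows that $I(B)$ is within index $2$ of a direct product, and it yields a recursion for $k(B)/|D|$ which produces the set $\Sigma$. The necessary counting lemmas are in the next section. In the third section we estimate primitive groups of order prime to $3$. The fourth section contains the resulting refinement of the $k(GV)$-Theorem (Theorem~\ref{linear}), and the fifth its application to blocks (Theorem~\ref{abel}). In the last section we treat the non-abelian defect groups of order at most $3^4$, where one further ratio appears (Theorem~\ref{nonabel}).

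The equation $k(GV)=|V|$ is discussed in Schmid's book~\cite{Schmid}. Guralnick--Tiep~\cite{GT} proved $k(GV)\le|V|/2$ for most irreducible almost quasisimple groups. Bounding class numbers through invariant characters of a normal subgroup goes back to Nagao~\cite{Nagao} and Gallagher~\cite{Gallagher}, and was used for the $k(GV)$-problem by Keller~\cite{Keller}. The shape of $\Sigma$ resembles the list of commuting probabilities above $\frac12$ (see \cite{Rusin}).

No computer calculations are needed, but the $k(GV)$-Theorem and some other quoted results depend on the classification of finite simple groups. The preprint \cite{OpenAI} enters only in the last two sections.

\section{Counting invariant characters}

As in \cite{AS}, the cyclic, dihedral, semidihedral and quaternion groups of order $n$ are denoted by $Z_n$, $D_n$, $SD_n$ and $Q_n$. The number of orbits of a group $H$ on a set $\Omega$ is $\orb(H,\Omega)$.

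For a finite group $X$ and $\alpha\in\mathrm{H}^2(X,\CC^\times)$, let $\Irr_\alpha(X)$ be the set of irreducible characters of the twisted group algebra $\CC_\alpha X$, and let $k_\alpha(X)$ be their number. We omit $\alpha$ if it is trivial. For $L\unlhd X$, Clifford theory gives
\begin{equation}\label{cliff}
k_\alpha(X)=\sum_{\theta\in\Irr_\alpha(L)/X}k_{\alpha_\theta}(X_\theta/L),\qquad k_\alpha(X)\le k(X)\le k(L)k(X/L)
\end{equation}
with suitable classes $\alpha_\theta$ (see \cite{Gallagher}).

Let $f_\alpha(x)$ be the number of characters in $\Irr_\alpha(L)$ fixed by $x\in X$. The centralizer of $\CC_\alpha L$ in the span of $xL$ is a direct sum of lines, one for each of these characters. It is also spanned by the twisted $L$-class sums. Hence $f(x)$ is the number of $L$-classes in $xL$, and $f_\alpha(x)\le f(x)\le k(L)$. If $X/L=\langle xL\rangle$ has prime order $r$, then
\begin{equation}\label{prime}
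k_\alpha(X)=\frac{k_\alpha(L)+(r^2-1)f_\alpha(x)}{r}.
\end{equation}
In general, let $f(a,b)$ count the characters of $L$ fixed by both $a,b\in X/L$. Summing over the commuting pairs in $X/L$, we obtain from \eqref{cliff} that
\begin{equation}\label{pairs}
k(X)\le\frac{1}{|X:L|}\sum_{ab=ba}f(a,b)\le\frac{k(L)}{|X:L|}+k(X/L)\max_{x\notin L}f(x).
\end{equation}

Let $E$ act faithfully and coprimely on an abelian group $V\ne1$, and let $EV$ be the semidirect product. We use the following two theorems throughout:
\begin{equation}\label{kGV}
k(EV)\le|V|\quad\text{(\cite{GMRS,Nagao})},\qquad\qquad|E|<|V|^2\quad\text{(\cite{PP})}.
\end{equation}
Let $N\unlhd E$, $L=NV$ and $g\in E$. Since $V/[V,x]\cong\C_V(x)$ for $x\in E$, we have
\begin{equation}\label{coset}
f(g)=\sum_{x}\orb(\C_N(x),\C_V(x))=\frac1{|N|}\sum_{x\in gN}\sum_{h\in\C_N(x)}|\C_V(x,h)|.
\end{equation}
Here the first sum runs over representatives of the $N$-classes in $gN$, so it has at most $k(N)$ terms. For $N=E$ this is a formula for $k(EV)$. We also put
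\[\mu(E):=\sum_{g\in E}|\C_V(g)|=|E|\orb(E,V).\]

A \emph{triple} $(E,V,\alpha)$ consists of an abelian $3$-group $V\ne 1$, a $3'$-group $E\le\Aut(V)$ and a class $\alpha\in\mathrm{H}^2(E,\CC^\times)$. Its \emph{ratio} is $\rho:=k_\alpha(EV)/|V|\le 1$. The degrees in $\Irr_\alpha(EV)$ are prime to $3$ and their squares add up to $|EV|$. Therefore $3$ divides $k_\alpha(EV)$.

\begin{Lem}\label{orbits}
Let $(E,V,\alpha)$ be a triple and $V=W\oplus U$ a non-trivial $E$-invariant decomposition. Let $N:=\C_E(U)$ and $M:=\C_E(W)$. Let $M_0$ consist of the elements of $M$ which commute with $N$ in $\CC_\alpha E$. Then $Q:=E/NM_0$ acts on $\Omega:=\Irr_\alpha(NW)$, and the following holds.
\begin{enumerate}[(i)]
\item $k_\alpha(EV)\le\orb(Q,\Omega)|U|$.
\item Let $q\in Q$ have prime order $r$ and $f$ fixed points on $\Omega$. Put $k_q:=(|\Omega|+(r^2-1)f)/r$. If $f>0$, then $k_q/|W|$ is the ratio of a triple on $W$.
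\item A subgroup of $Q$ of order $2$ has at most $\frac23|W|$ orbits on $\Omega$. A subgroup of larger order has at most $\frac12|W|$ orbits.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $E/N$ is faithful on $U$, part (i) follows from \eqref{cliff} and \eqref{kGV}.

For (ii) we realize $\alpha$ by a faithful character $\lambda$ of the kernel of a cyclic central extension $\widehat E\to E$. Preimages are marked with hats. Suppose first that $q$ is represented by some $g\in\widehat M$. Then $g$ acts on $\Omega$ as multiplication by the linear character $\beta:=\lambda([\,\cdot\,,g])$ of $N$, which has order $r$. Hence $k_q=k_\alpha(\ker(\beta)W)$.

Otherwise let $g\in\widehat E$ represent $q$, and put $Y:=\langle g\rangle\widehat N$ and $Y_0:=\C_Y(W)$. Then $Y_0\le\widehat{M_0}$ and $|Y:\widehat NY_0|=r$. A fixed point in $\Omega$ extends to $YW$, because $Y/\widehat N$ is cyclic. As $Y_0$ centralizes $\widehat NW$, it acts on this extension by a $Y$-invariant linear character $\lambda'$. Restriction identifies $\Irr(\widehat NY_0W\mid\lambda')$ with $\Omega$. Thus $|\Irr(YW\mid\lambda')|=k_q$ by \eqref{prime}. This number belongs to a triple with group $Y/Y_0$.

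Consequently, $|\Omega|\le|W|$ and $k_q\le|W|$, the latter being trivial for $f=0$. We compute
\[\orb(\langle q\rangle,\Omega)=\frac{|\Omega|+k_q}{r+1}\le\frac{2|W|}{r+1}.\]
It remains to consider subgroups of order $4$. A four-group with involutions $q_1,q_2,q_3$ has exactly $(k_{q_1}+k_{q_2}+k_{q_3})/6$ orbits. A cyclic group of order $4$ with involution $q$ has at most $(|\Omega|+3f)/4=k_q/2$ orbits. This proves (iii).
\end{proof}

\begin{Lem}\label{cycles}
Let $(E,V,1)$ be a triple such that $E$ permutes the summands of $V=W_1\oplus\ldots\oplus W_t$ transitively with kernel $N$. Let $A$ be the group induced on $W_1$ by its stabilizer. Suppose that $g\in E$ has $c_0$ fixed points and $c$ further cycles on the summands. Then, with respect to $L=NV$,
\[f(g)\le|W_1|^{c_0}\mu(A)^c.\]
If $t=2$, $g\notin N$ and $N$ contains $\epsilon:=(-1_{W_1},1_{W_2})$, then $f(g)\le(\mu(A)+|A|)/2$.
\end{Lem}
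\begin{proof}
Let $V_0$ be the sum of the fixed summands and $V_1$ the sum of the others. Then $L_0:=\C_N(V_1)V_0$ is normal in $\langle g\rangle NV$. Each of its cosets contains at most $k(L_0)\le|V_0|$ classes under $L_0$. Passing to the quotient, we may assume that $c_0=0$.

Let $U$ be the sum of one summand from each cycle, and let $x\in gN$. Then $\C_N(x)$ acts faithfully on $U$ as a subgroup of $A^c$, and the projection $\C_V(x)\to U$ is injective. So each inner sum in \eqref{coset} is at most $\mu(A)^c$.

In the last claim, $\C_N(x\epsilon)=\C_N(x)$. The projections of $\C_V(x)$ and $\C_V(x\epsilon)$ to $W_1$ are the fixed spaces of $x^2$ and $-x^2$, which intersect trivially. Hence $|\C_V(x,h)|+|\C_V(x\epsilon,h)|\le|\C_{W_1}(h)|+1$, and we apply \eqref{coset} again.
\end{proof}

\section{Primitive groups}

The non-abelian simple $3'$-groups are the Suzuki groups $\Sz(2^a)$ with $a\ge3$ odd. We need the following data (see \cite{Suzuki,Atlas}). The group $\Sz(2^a)$ has order less than $2^{5a}$, class number $2^a+3$ and outer automorphism group $Z_a$. The centralizers of its non-trivial elements have order at most $2^{2a}$. Its non-trivial irreducible projective characters have degree at least $(2^a-1)2^{(a-1)/2}$.

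\begin{Lem}\label{char2}
Let $H\le\GL(j,2)$ be an irreducible $3'$-group with $2\le j\le16$. Then $j\ge3$ and $k(H)<2^j$. If $H$ is symplectic, then $k(H)\le5^{j/4}$ and $|H|\le5^{3j/4}$. Moreover:
\begin{enumerate}[(i)]
\item If $j=3$, then $H\cong Z_7$.
\item If $j=4$, then $Z_5\le H\le Z_5\rtimes Z_4$ and $k(Z_2^4\rtimes H)\le11$.
\item If $j=6$ and $H$ is symplectic, then $H\cong D_{14}$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $\mathrm{O}_2(H)=1$. The order of $\Sz(2^a)$ has a prime divisor modulo which $2$ has order $4a$, and $13^2$ does not divide $|\GL(16,2)|$. So a component of $H$ must be a normal subgroup $\Sz(8)$. Its only faithful irreducible $\FF_2$-module of dimension at most $16$ is $\FF_8^4$. In this case $j=12$ and $\Sz(8)\le H\le\Sz(8)\times Z_7$, and the claims hold.

Otherwise the Fitting subgroup $F$ contains its centralizer in $H$. It is abelian, since the Sylow $r$-subgroups of $\GL(16,2)$ are abelian for $r\ge5$. The algebra spanned by $F$ is a product of $l$ copies of $\FF_{2^i}$, where $i\ge3$ and $il\mid j$. Thus $H/F$ embeds into $Z_i\wr S_l$. A prime $r$ dividing both $|F|$ and $|H/F|$ divides $2^i-1$ and satisfies $r\mid i$ or $r\le l$. Either way $il\ge20$, which is impossible. Hence $k(H)\le|F|<2^j$ and $|H|\le|F|^3$ by \eqref{kGV}.

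If $H$ is symplectic, then the space is an orthogonal sum of irreducible $F$-modules and of dual pairs of such modules. On a summand of dimension $2h$, $F$ induces a $3'$-group of order dividing $2^h\pm1$. This order is at most $5^{h/2}$, so $|F|\le5^{j/4}$. Parts (i)--(iii) follow by inspecting $i$ and $l$. The class numbers in (ii) are $8$, $10$ and $11$.
\end{proof}

\begin{Lem}\label{perm}
Let $P$ be a primitive permutation group of degree $t>2$ and order prime to $3$. Let $s$ be the least number of points moved by a non-trivial element. Then $P$ is one of the groups $Z_5$, $D_{10}$, $Z_5\rtimes Z_4$, $Z_7$, $D_{14}$ of degree $5$ or $7$, or
\[t\ge8,\qquad|P|\le2^{t-1},\qquad\frac1{|P|}+k(P)\Bigl(\frac23\Bigr)^s\le\frac12.\]
\end{Lem}
\begin{proof}
By Mar\'oti~\cite{Maroti} and Guralnick--Magaard~\cite{GM}, we have $|P|<t^{1+\lfloor\log_2t\rfloor}$ and $s\ge t/2$, since all exceptions in those theorems have order divisible by $3$. This suffices for $t\ge256$. The only non-affine group of smaller degree is $\Sz(8)$ with $t=65$ and $k(P)=11$, for which the claim holds.

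So let $t=r^j<256$, and let $H\le\GL(j,r)$ be a point stabilizer. If $r\ge5$, then $s\ge4t/5$. For $j\le2$ the group $H$ has order prime to $r$, as it does not contain $\SL(2,r)$. Then $k(P)\le t$, which settles $t\ge11$. The degrees $5$ and $7$ give the listed groups, and for $t=125$ we use $|P|<t^4$.

Now let $r=2$. If $H$ contained a transvection, then by the Baer--Suzuki Theorem two transvections in $H$ would generate a group which is not a $2$-group. Its order would be divisible by $3$. Hence $s\ge3t/4$. Lemma~\ref{char2} gives $k(P)<t^2$, which is enough for $t\ge32$, and $k(P)\le11$ for $t=16$. For $t=8$ we have $|P|=56$, $k(P)=8$ and $s=7$. The bound on $|P|$ follows from $|P|\le t^{j+1}$, except for $t\in\{8,16\}$, where $|P|\le 56$ and $|P|\le320$ respectively.
\end{proof}

We turn to primitive linear groups $E\le\GL(V)$ over $\FF_3$. Normal subgroups of $E$ act homogeneously, so a maximal abelian normal subgroup $Z$ is cyclic. If $\C_E(Z)=Z$, then $Z$ is irreducible and $E\le\GammaL(1,|V|)$ (see \cite[Section~2]{MW}). In this case we call $E$ \emph{semilinear}.

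\begin{Lem}\label{semi}
Let $(E,V,\alpha)$ be a triple with $E$ primitive semilinear and $q:=|V|=3^d\ge27$. Then $\rho\le\frac12$ or $\rho\in\Sigma$, and $\rho=1$ only if $E=\FF_q^\times$. Moreover, $\mu(E)\le q^2/9$.
\end{Lem}
\begin{proof}
Let $s:=|Z|\ge4$, $j:=(q-1)/s$ and $c:=|E:Z|$. These numbers are prime to $3$, and $c$ divides $d$. Hence $\mu(E)\le2c(q-1)\le q^2/9$. The class number $k(ZV)=s+j$ equals $q$ if $j=1$ and $(q+3)/2$ if $j=2$. Otherwise it is at most $(q+15)/4<q/2$. This settles the case $c=1$, where $\alpha=1$.

Let $g\in E\setminus Z$ induce a field automorphism with fixed field of order $q_0$. Counting the $g$-stable classes of $L=ZV$ gives
\[f(g)\le\gcd(s,q_0-1)+\gcd(j,q_0-1)\le2(q_0-1),\]
and $f(g)=q_0$ if $j=1$.

Let $c=2$. If $j=1$, then the Sylow subgroups of $E$ are cyclic, semidihedral or modular of order at least $16$. So $\alpha=1$, and $\rho=(1+3/\sqrt q)/2\in\Sigma\setminus\{1\}$ by \eqref{prime}. If $j>1$, then $k(EV)\le(q+3)/4+3(\sqrt q-1)$, which is less than $q/2$ for $q\ge3^6$. For $q=81$ we get $k(EV)\le(42+3\cdot10)/2=36$ if $j=2$, and $k(EV)\le(24+3\cdot16)/2=36$ if $j>2$.

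Let $c\ge4$. At most three pairs in $E/Z$ generate a subgroup of order $2$. Thus \eqref{pairs} yields
\[k(EV)\le\frac q4+\frac32(\sqrt q-1)+2d(q^{1/4}-1)<\frac q2\]
for $q\ge243$. For $q=81$ it yields the bound $(81+3\cdot9+12\cdot3)/4$ if $j=1$, and $(42+3\cdot16+12\cdot4)/4$ if $j>1$. Both are at most $36$.
\end{proof}

\begin{Prop}\label{prim}
Let $E\le\GL(V)$ be a primitive $3'$-group over $\FF_3$ which is not semilinear. Then $k(EV)\le|V|/2$. Moreover, one of the following holds:
\begin{enumerate}[(i)]
\item $\mu(E)\le|V|^2/9$.
\item $|V|=81$, $|E|\le640$, $\mu(E)\le1280$, and every non-trivial normal subgroup of $E$ contains $-1$.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose a minimal normal subgroup of $E/Z$ inside $\C_E(Z)/Z$. Its preimage has center $Z$, and it can be written as $RZ$ with $R\unlhd E$ of one of two types:
\begin{itemize}
\item $R$ is a central product of $l$ quasisimple groups with simple quotient $\Sz(2^a)$.
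\item $R$ is an $r$-group and $R/\Z(R)$ is a chief factor of $E$ of order $r^{2n}$. For odd $r$, $R$ is extraspecial of exponent $r$. For $r=2$, $R$ is extraspecial or a central product of an extraspecial group and $Z_4$.
\end{itemize}
Let $C:=\C_E(R)$. Since $R$ acts homogeneously, $V=W\otimes_KU$, where $W$ is a faithful absolutely irreducible $KR$-module over a finite field $K$ and $C$ acts faithfully on $U$. Put $e:=\dim_KW$ and $u:=|U|$. Then $|V|=u^e$, and \eqref{kGV} gives $k(C)<u$ and $|C|<u^2$.

Suppose that $|\C_V(g)|\le|V|^{1-\delta}$ for all $g\in E\setminus C$. From \eqref{pairs} and \eqref{coset} with $L=CV$, and from the definition of $\mu$, we obtain
\begin{equation}\label{est}
\frac{k(EV)}{|V|}\le\frac1{|E:C|}+k(E/C)u^{1-\delta e},\qquad
\frac{\mu(E)}{|V|^2}\le u^{2-e}\bigl(1+|E:C|u^{-\delta e}\bigr).
\end{equation}
For $g\notin C$ there is $y\in R$ with $1\ne[g,y]\in R$. The codimension of $\C_V(g)$ is at least half the codimension of $\C_V([g,y])$. This provides a value for $\delta$ in each case.

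\textbf{Case 1:} $R$ is perfect.\\
Let $\chi$ be the Brauer character of $W$. The data on $\Sz(2^a)$ give $|\chi(y)|\le\frac47\chi(1)$ for $y\in R\setminus\Z(R)$. So all eigenspaces of $y$ have codimension at least $3e/14$, and we may take $\delta=\frac3{28}$.

If $(a,l)=(3,1)$, then $E=RC$, and even $\delta=\frac3{14}$ is allowed. Here $|E:C|=29120$ and $k(E/C)=11$. Either $e\ge35$, or $e=14$ and $u\ge9$, since the characters of degree $14$ take the value $2\sqrt{-1}$.

Otherwise $e\ge124$. Subgroups of $S_l$ have at most $2^l$ classes by \cite{LP}. Hence $k(E/C)\le(2a(2^a+3))^l\le e^2$ and $|E:C|\le e^5\,l!\le e^52^{e/14}$. In both situations \eqref{est} proves the first claim and (i).

\textbf{Case 2:} $r\ge5$.\\
Now $e=r^n$. As $K$ contains the $r$-th roots of unity, $u\ge27$, and $u\ge81$ if $r=5$. A non-trivial element of $R$ fixes at most $|V|^{1/r}$ vectors, so we take $\delta=\frac25$. We have $|E:C|\le|\Aut(R)|\le r^{2n^2+3n+1}$. With \eqref{est} this proves (i), and for $n\ge2$ it also proves the first claim. If $n=1$, then $E/RC$ is an irreducible $3'$-subgroup of $\GL(2,r)$, and therefore an $r'$-group. Thus $k(E/C)\le r^2$ and $k(EV)/|V|\le r^{-2}+r^2u^{1-2r/5}<\frac12$.

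\textbf{Case 3:} $r=2$ and $n\ge4$.\\
Here $e=2^n$, $\delta=\frac14$ and $|E:C|\le2^{2n^2+3n+1}$. For $n\ge9$ we are done by \eqref{est}. Let $4\le n\le8$, and let $H\le\Sp(2n,2)$ be the group induced by $E$ on $R/\Z(R)$. The kernel of $E/RC\to H$ has order at most $2$. By Lemma~\ref{char2}, $k(E/RC)\le2\cdot5^{n/2}$ and $|E:C|\le2e^25^{3n/2}$. The second inequality gives (i).

We evaluate $k(RCV)$ by \eqref{coset}. Above each pair in $RC/C\cong Z_2^{2n}$ there are at most $|C|k(C)$ commuting pairs $(g,h)$. Conjugation by $R$ changes $g$ and $h$ by signs. Since the commutator form on $R/\Z(R)$ is non-degenerate, it follows that $|\C_V(g,h)|\le|V|^{1/i}$, where $i$ is the order of $\langle g,h\rangle C/C$. Fewer than $3e^2$ pairs in $RC/C$ have $i=2$. Together with \eqref{cliff} we get
\[\frac{k(EV)}{|V|}\le2\cdot5^{n/2}\bigl(e^{-2}+3u^{1-e/2}+e^2u^{1-3e/4}\bigr)<\frac12.\]

\textbf{Case 4:} $r=2$ and $n\le3$.\\
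Let $H$ be as before. By Lemma~\ref{char2}, either $n=2$ and $Z_5\le H\le Z_5\rtimes Z_4$, or $n=3$ and $H\cong D_{14}$. The group $H$ acts on $R/R'$. We replace $R$ by the preimage of $[R/R',\mathrm{O}_{2'}(H)]$ and redefine $C$, $K$ and $U$ accordingly. Now $R$ is extraspecial, of minus type if $n=2$, and $E/C\cong Z_2^{2n}\rtimes H$.

We claim that $\delta=\frac12$ is allowed. Suppose that $g\notin C$ fixes more than $|V|^{1/2}$ vectors. Then every $[g,y]$ with $y\in R$ fixes a non-zero vector, so it is neither $-1$ nor of order $4$. Hence $g$ has non-trivial image in $H$, and its commutator space in $R/\Z(R)$ is totally singular. The same holds for a power of prime order of this image. That power cannot have odd order, so it is an involution inverting $\mathrm{O}_{2'}(H)$. Its commutator space then has dimension $n$. For $n=2$ there is no totally singular plane. For $n=3$ we use that a totally singular commutator space of an orthogonal involution has even dimension. This proves the claim.

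Now \eqref{est} gives (i) unless $(n,u)=(2,3)$. Since $-1\in C$, \eqref{coset} also gives $f(g)\le k(C)(u^{e/2}+1)/2$ for $g\notin C$. If $n=3$, then $k(E/C)\le2k(Z_2^6\rtimes Z_7)=32$ and
\[k(EV)\le u^8/896+16(u-1)(u^4+1)<u^8/2.\]
If $n=2$, then $k(EV)\le u^4/80+11k(C)(u^2+1)/2$. This is less than $u^4/2$ if $u\ge27$, or if $u=9$ and $k(C)\le7$. If $u=9$ and $k(C)=8$, then $C\cong Z_8$ acts semiregularly on $V\setminus\{0\}$. Here \eqref{coset} yields $f(g)\le8+80$, which is again sufficient.

Finally, let $(n,u)=(2,3)$. Then $|C|=2$, $|E|\le640$ and $k(E)\le22$. The ten non-central involutions of $R$ fix eight non-zero vectors each. No two of them fix a common non-zero vector, again because there is no totally singular plane. So $R$ has five orbits of length $16$, and they are permuted transitively by $E$. Therefore $k(EV)\le22+8$ and $\mu(E)=2|E|$. A normal subgroup not containing $-1$ meets $R$ trivially. It lies in $C$ and is trivial. This is (ii).
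\end{proof}

\begin{Lem}\label{mu}
Let $A\le\GL(d,3)$ be an irreducible $3'$-group and $m:=3^d$. Then $\mu(A)\le\frac49m^2$. If $d\ge3$ and $\mu(A)>\frac19m^2$, then $d=4$, $\mu(A)\le1536$, $\mu(A)+|A|\le2048$, and every non-trivial normal subgroup of $A$ contains $-1$.
\end{Lem}
\begin{proof}
For $d=1$ we have $\mu(A)\le4$, and for $d=2$ we have $\mu(A)\le\mu(SD_{16})=32$. Let $d\ge3$. By Lemma~\ref{semi} and Proposition~\ref{prim} we may assume that $A\le A_1\wr P$, where $A_1$ is an irreducible $3'$-group of degree $d/t$ and $P$ is a primitive $3'$-group of degree $t\ge2$.

If $d=4$, then $t=2$ and $A\le SD_{16}\wr Z_2$. This group has order $512$ and three orbits on vectors. The claim on normal subgroups holds in every non-trivial irreducible $2$-group.

Let $d\ne4$ and $\nu:=\mu(A_1)/m^{2/t}$. Write $c(\sigma)$ for the number of cycles of $\sigma\in P$, fixed points included. Since $\mu(A_1)\ge2|A_1|$,
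\[\mu(A)\le\sum_{\sigma\in P}|A_1|^{t-c(\sigma)}\mu(A_1)^{c(\sigma)}\le m^2\nu^t\sum_{\sigma\in P}2^{c(\sigma)-t}.\]
If $t=2$, then $\nu<\frac14$ by induction, and $\mu(A)\le\frac3{32}m^2$. If $t>2$, then $\nu\le\frac49$ and $P$ contains no transposition. Lemma~\ref{perm} gives $\mu(A)/m^2\le(4/9)^t(1+|P|/4)\le\frac19$.
\end{proof}

\section{The $k(GV)$-Theorem revisited}

\begin{Thm}\label{linear}
Let $(E,V,\alpha)$ be a triple with ratio $\rho>\frac12$. Then $\rho\in\Sigma$. Moreover, $\rho=1$ if and only if $\alpha=1$ and $EV$ is a direct product of an abelian $3$-group and groups from the list
\begin{equation}\label{list}
\AGL(1,3^n)\quad(n\ge1),\qquad S_3\wr Z_2,\qquad\AGammaL(1,9).
\end{equation}
\end{Thm}
\begin{proof}
The listed groups have $3^n$, $9$ and $9$ conjugacy classes, so their products have ratio $1$. For the remaining assertions we use induction on $|V|$.

\textbf{Case 1:} $V=W\oplus U$ is decomposable.\\
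We use the notation of Lemma~\ref{orbits}. By parts (i) and (iii), $|Q|\le2$. Let $\Omega':=\Irr_\alpha(M_0U)$, $a:=|\Omega|/|W|$ and $b:=|\Omega'|/|U|$. Then $\Irr_\alpha(NM_0V)=\Omega\times\Omega'$.

If $Q=1$, then $\rho=ab$. By induction $a,b\in\Sigma$, and one of them is $1$, because $(2/3)^2<\frac12$. So $\rho\in\Sigma$. Since $\CC_\alpha E=\CC_\alpha N\otimes\CC_\alpha M$, the statement on $\rho=1$ follows by induction as well.

Let $|Q|=2$, and let $f$ and $f'$ be the numbers of fixed points of $Q$ on $\Omega$ and $\Omega'$. We have $f>0$ by Lemma~\ref{orbits}(i). Put
\[a':=\frac{|\Omega|+3f}{2|W|},\qquad b':=\frac{|\Omega'|+3f'}{2|U|}.\]
By Lemma~\ref{orbits}(ii), $a'$ is the ratio of a triple on $W$. The number of characters in $\Irr_\alpha(EV)$ over a fixed point $\theta\in\Omega$ is $b'|U|$. So $b'$ is the ratio of the triple $(E/N,U,\alpha_\theta)$. Now \eqref{prime} gives $k_\alpha(EV)=(|\Omega||\Omega'|+3ff')/2$, that is,
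\[3\rho=(2a-a')b+(2a'-a)b'=(2b-b')a+(2b'-b)a'.\]
All four brackets are non-negative. Hence $a+a'\ge3\rho>\frac32$, and likewise $b+b'>\frac32$. By induction,
\[\{a,a'\}=\Bigl\{1,\frac{1+x}2\Bigr\},\qquad\{b,b'\}=\Bigl\{1,\frac{1+y}2\Bigr\}\]
with $x,y\in\{1,\frac13,\frac19,\ldots\}$. If $a=b=1$ or $a'=b'=1$, then $\rho=(1+xy/3)/2$. This covers the cases $x=1$ and $y=1$. In the remaining case $x,y\le\frac13$ and $\rho=(3+3x+3y-xy)/12<\frac12$, a contradiction. Thus $\rho\in\Sigma\setminus\{1\}$.

\textbf{Case 2:} $V$ is indecomposable, but not irreducible.\\
Then $V$ is homocyclic of exponent at least $9$, and all its composition factors are isomorphic to the faithful module $V/3V$. If $V$ is cyclic, then either $E=1$, or $|E|=2$ and $\rho=(1+3/|V|)/2<1$. Otherwise the non-trivial orbits of $E$ on $\Irr(3V)$ have length at least $4$. So there are at most $|3V|/3$ orbits in total, and $\rho\le\frac13$ by \eqref{cliff}.

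\smallskip
From now on $V$ is irreducible. The case $|V|=3$ is trivial, and for $|V|=9$ the claim can be read off from \cite[Theorem~3]{AS}. By Lemma~\ref{semi} and Proposition~\ref{prim} we may assume that $E$ is imprimitive. Choose $V=W_1\oplus\ldots\oplus W_t$ such that $E$ induces a primitive group $P=E/N$ on the summands. Let $A$ be as in Lemma~\ref{cycles} and $m:=|W_1|$. Note that $A$ is irreducible.

\textbf{Case 3:} $t>2$.\\
Let $g\in E$ have non-trivial cycles of lengths $t_1,\ldots,t_c$. By Lemmas~\ref{cycles} and \ref{mu},
\[\frac{f(g)}{|V|}\le\prod_{i=1}^c\frac4{3^{t_i}}\le\Bigl(\frac23\Bigr)^{t_1+\ldots+t_c}.\]
For $t\ge8$, \eqref{pairs} and Lemma~\ref{perm} give $\rho\le\frac12$. For the five remaining groups we insert the product into the first inequality of \eqref{pairs}. For example, $P=Z_5\rtimes Z_4$ gives
\[\rho\le\frac1{20}\Bigl(1+24\cdot\frac4{243}+15\cdot\frac{16}{81}+60\cdot\frac4{81}\Bigr)<0.37.\]
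For $Z_5$, $D_{10}$, $Z_7$ and $D_{14}$ the bounds are $0.28$, $0.44$, $0.16$ and $0.21$. So this case does not occur.

\textbf{Case 4:} $t=2$.\\
Here $m\ge9$. Let $g\in E\setminus N$. Case~1 applies to the triple $(N,V,\alpha)$. If its ratio is $1$, then $\Irr_\alpha(NV)=\Omega\times\Omega'$ with $|\Omega|=m$, and $g$ interchanges the two factors. Hence $f_\alpha(g)=m$ and $\rho=(1+3/m)/2\in\Sigma\setminus\{1\}$.

Otherwise $k_\alpha(NV)\le\frac23m^2$. Then \eqref{prime} and $\rho>\frac12$ force $f(g)>m^2/9$. By Lemmas~\ref{cycles} and \ref{mu}, either $m=9$, or $m=81$ and $A$ has the additional properties in Lemma~\ref{mu}.

We now apply Lemma~\ref{orbits} to the untwisted triple $(N,W_1\oplus W_2,1)$. Let $K:=\C_N(W_2)$, $\Omega:=\Irr(KW_1)$, $Q:=N/KK^g\cong A/K$ and $n:=\orb(Q,\Omega)$. Then
\begin{equation}\label{two}
k_\alpha(EV)\le\frac{k(NV)+3f(g)}2,\qquad f(g)\le k(NV)\le nm.
\end{equation}
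Let $L:=KK^gV$. Every element $x$ of $EV/L$ outside $Q$ interchanges the two direct factors of $L$. So the $x$-invariant characters of $L$ correspond to $\Omega$. The span of the $L$-class sums in the coset $x$ is a sum of lines indexed by these characters, and $\C_Q(x)$ permutes the lines. Taking fixed points, we find
\begin{equation}\label{twist}
f(g)\le\sum_x\orb(\C_Q(x),\Omega),
\end{equation}
where $x$ runs over the $Q$-classes of $EV/L$ outside $Q$. In particular $f(g)\le|Q|m$, so $|Q|>m/9$.

Let $m=81$. Then $n\le40$ by Lemma~\ref{orbits}. If $K\ne1$, then $-1\in K$, and Lemma~\ref{cycles} gives $f(g)\le1024$. By \eqref{two}, $k_\alpha(EV)\le3156<3^8/2$. If $K=1$, then the non-trivial orbits of $A$ on $\Omega$ have length at least $5$ by irreducibility. So $n\le17$ and $k_\alpha(EV)\le2nm<3^8/2$. Both are contradictions.

Hence $m=9$, $A\le SD_{16}$ and $Q\ne1$. We show that $k_\alpha(EV)\le45$, using \eqref{two}, \eqref{twist} and Lemma~\ref{orbits}(iii).
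\begin{itemize}
\item If $|Q|=2$, then $n\le6$ and $f(g)\le12$.
\item If $|Q|=4$, then $n\le4$. There are either four classes $x$ with $\C_Q(x)=Q$, or two with $|\C_Q(x)|=2$. So $f(g)\le16$.
\item If $|Q|\ge8$, then $K=1$, or $|K|=2$ and $A=SD_{16}$. In both cases $n\le3$. For each ordered pair $(O,O')$ of distinct orbits on $\Omega$, some character of $NV$ lies over $O\times(O')^g$, and it is not $g$-invariant. Thus $f(g)\le9n-n(n-1)\le21$.
\end{itemize}
Since $k_\alpha(EV)$ is a multiple of $3$ and exceeds $81/2$, it is $42$ or $45$. Therefore $\rho\in\{\frac{14}{27},\frac59\}$.
\end{proof}

\section{Abelian defect groups}

Let $B$ be a block with defect group $D$ and fusion system $\cF$, and let $B_D$ be its Brauer correspondent in the normalizer of $D$. For every $\cF$-centric subgroup $Q$, the group $\Out_\cF(Q)$ carries a K\"ulshammer--Puig class. These classes are compatible with each other, and we denote all of them by $\alpha$ (see \cite{KLLS}). For $H\le\Out_\cF(Q)$, let $z_\alpha(H)$ be the number of projective simple modules of the twisted group algebra of $H$ in characteristic $p$.

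By \cite[Theorem~1.1]{OpenAI}, $l(B)$ equals the number of conjugacy classes of $B$-weights, for every block of every finite group. As explained in \cite{KLLS}, this gives
\begin{equation}\label{AWC}
l(B)=\sum_Qz_\alpha(\Out_\cF(Q)),\qquad k(B)=\sum_Q\sum_uz_\alpha\bigl(\C_{\Out_\cF(Q)}(u)\bigr).
\end{equation}
Here $Q$ runs over the $\cF$-classes of $\cF$-centric subgroups, and $u$ over the $\Out_\cF(Q)$-orbits on $\Z(Q)$. The second formula is the sum of the first one over all subsections $(u,b_u)$. We can now prove the first main theorem.

\begin{Thm}\label{abel}
Let $B$ be a $3$-block of a finite group with abelian defect group $D$. If $k(B)>|D|/2$, then
\[k(B)=\frac{|D|+3^j}{2}\]
for some $j$ with $1\le3^j\le|D|$, and $j\ge1$ unless $D=1$. In particular, $k(B)=|D|$ or $k(B)\le\frac23|D|$. The first alternative holds if and only if $\alpha=1$ and $D\rtimes I(B)$ is a direct product of an abelian $3$-group and groups from \eqref{list}.
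\end{Thm}
\begin{proof}
We may assume that $D\ne1$. The only centric subgroup is $D$, so $k(B)=k(B_D)$ by \eqref{AWC}. By \cite{Kuelshammer}, $k(B_D)=k_\alpha(D\rtimes I(B))$. This number is divisible by $3$, and Theorem~\ref{linear} applies.
\end{proof}

No value can be omitted. Let $D$ be elementary abelian and $3\le3^j\le|D|$. If $x\in\Aut(D)$ is an involution with $|\C_D(x)|=3^{j-1}$, then the unique $3$-block of $D\rtimes\langle x\rangle$ has $(|D|+3^j)/2$ irreducible characters.

\section{Non-abelian defect groups}

The second main theorem covers the remaining blocks of defect at most $4$.

\begin{Thm}\label{nonabel}
Let $B$ be a $3$-block of a finite group with non-abelian defect group $D$ of order at most $3^4$. Then $k(B)<|D|/2$ or $k(B)/|D|\in\{\frac{14}{27},\frac{16}{27}\}$.
\end{Thm}
\begin{proof}
Let $Z:=\Z(D)$ and $E:=I(B)$.

\textbf{Case 1:} $|D:Z|=9$.\\
We first show that $k(B)=k(B_D)$. The proper centric subgroups are the four abelian maximal subgroups $Q$ containing $Z$. By Alperin's Fusion Theorem they fall into the same classes for $B$ and for $B_D$. Let $X:=\Aut_\cF(Q)$, with Sylow subgroup $P:=\Aut_D(Q)\cong Z_3$. For $B_D$, the group $X$ is replaced by $\N_X(P)$. So we only need to compare the terms of \eqref{AWC} for which $P$ is not normal in $X$.

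In that situation $Q$ is elementary abelian, since otherwise $\Aut(Q)$ has a normal Sylow $3$-subgroup. The group $P$ is generated by a transvection. Together with another Sylow subgroup it generates $S\cong\SL(2,3)$, and $Q=V\times Y$ with $V$ natural and $Y$ trivial under $S$. Every line in $Q$ is $S$-conjugate to a line in the axis $Z$ of $P$, and a transvection with center in $Z$ generates a $3$-group with $P$. Hence all Sylow $3$-subgroups of $X$ lie in $S$, and $S\unlhd X$.

Elements of $Q\setminus Y$ have stabilizers with a non-trivial normal $3$-subgroup, so they contribute nothing to $k(B)$. For $B_D$ the same holds for the elements of $Z$. Fix $v\in V\setminus Z$. The group $\N_S(P)$ acts regularly on $V\setminus Z$. Thus, as $y$ runs over the $X$-orbits on $Y$, $vy$ runs over the $\N_X(P)$-orbits on $Q\setminus Z$. Moreover, $T_y:=\C_{\N_X(P)}(vy)$ is a complement of $S$ in $\C_X(y)$.

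In characteristic $3$, the group $S$ has no non-trivial linear characters or twisted group algebras. So $\alpha$ is inflated from $X/S$. The Steinberg module is the only projective simple module of $S$, and it extends to $\GL(2,3)$. Therefore $z_\alpha(\C_X(y))=z_\alpha(T_y)$. This proves $k(B)=k(B_D)=k_\alpha(D\rtimes E)$.

Put $w:=|Z:D'|=|D|/27$, $E_0:=\C_E(D')$ and $K:=\C_E(Z)$. Then $K$ embeds into $\SL(2,3)$, so $K\le Q_8$. Write $k(B)=k'+k''$, where $k':=k_\alpha(D/D'\rtimes E)\le9w$ is divisible by $3$. The non-linear characters of $D$ correspond to the characters of $Z$ which are non-trivial on $D'$, and they extend to their stabilizers. By \eqref{cliff}, $k''=2\kappa/|E:E_0|$, where
\[\kappa=\begin{cases}w\,k(K)&\text{if }E_0=K,\\k_\alpha(E_0)+k(K)&\text{if }|E_0:K|=2\text{ (and thus }w=3).\end{cases}\]
In both cases $\kappa=wo$ with $o:=\orb(E_0,\Irr_\alpha(K))\le5$, by \eqref{prime}. In particular, $w$ divides $k(B)$.

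If $E\ne E_0$ or $o\le2$, then $k(B)\le14w$. Otherwise $E=E_0$ and $K\in\{Z_4,Q_8\}$. We apply Lemma~\ref{orbits}(i) to $D/D'=[D/D',K]\times Z/D'$ (if $w=1$, then simply $E=K$) and get $k'\le k(Z_3^2\rtimes K)w=6w$. So again $k(B)\le14w$, unless $o=5$. In that case $K\cong Q_8$, $E=K\times\C_E(D/Z)$ and $\alpha=1$. Then $k'=6w$ and $k(B)=16w$. This proves the claim in Case~1.

\textbf{Case 2:} $|D|=81$ and $D$ has maximal class.\\
Let $Z=\langle z\rangle$, and let $A$ be the unique abelian maximal subgroup of $D$. The elements outside $A$ have centralizers of order $9$. By \cite[Lemmas~15, 16 and the proof of Theorem~19]{AS}, we have $l(b_z)\le3$.

Suppose that some $x\in D$ is not $\cF$-conjugate into $A$. Then $b_x$ has defect $2$ and Cartan matrix $(9)$ or $3\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$. By \cite[Theorem~4.2]{habil}, $B$ has at most $9$ characters of height $0$. The diagonal contributions of the major subsection $(z,b_z)$, multiplied by $|D|$, are positive integers with sum $81\,l(b_z)\le243$. For characters of positive height they are divisible by $9$ (see \cite[Proposition~1.36]{habil}). Hence $k(B)\le35$.

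Now suppose that every element is $\cF$-conjugate into $A$. If $A$ were elementary abelian, then $1+x+x^2=(x-1)^2$ would be non-zero on $A$ for $x\notin A$, and $xA$ would contain an element of order $9$. So $A\cong Z_9\times Z_3$. There are at most eight classes of non-major subsections $(u,b_u)$. Each has defect group $A$ and inertial index at most $2$, so $l(b_u)\le2$.

It remains to bound $l(B)$ by \eqref{AWC}. The term for $D$ is at most $|E|\le4$. The term for $A$ vanishes, as $\Aut(A)$ has a normal Sylow $3$-subgroup. The other centric subgroups have the form $\langle x\rangle Z$ or $\langle x\rangle D'$ with $x\notin A$, and they lie in at most six classes. Such a subgroup $Q$ is generated by two elements. So its term vanishes unless $\SL(2,3)\le\Out_\cF(Q)\le\GL(2,3)$, and then it is at most $2$. Thus $l(B)\le16$ and $k(B)\le16+2\cdot3+8\cdot2=38<81/2$.
\end{proof}

Both ratios in Theorem~\ref{nonabel} are attained, by $3^{1+2}_+\rtimes Z_4$ and $3^{1+2}_+\rtimes Q_8$. Our argument does not extend to non-abelian defect groups of arbitrary order, since it needs control over the centric subgroups in \eqref{AWC}. For $p\ge5$, Lemma~\ref{orbits} remains valid, but there are many more primitive groups to consider. The table in \cite[Theorem~5]{AS} shows that the list of ratios above $\frac12$ is already less uniform for $p=5$.

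\end{document}
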